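\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\parskip 3pt

\title{Ordered free groups and simple curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Alonso, M. Paternain, J. Peraza and M. Reisenberger showed that a primitive string $X$ on an oriented surface is simple exactly when $[X,X^{-1}]=0$, and deduced a conjecture of M. Chas about the Goldman bracket. We give a short proof, which compares four cyclic permutations of a word in a bi-invariant order of the free group. It also shows that the terms of $[X,X^{-1}]$ are pairwise distinct, which those authors left open, and it applies to the Goldman bracket of closed surfaces.
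\end{abstract}

\maketitle

\section{Introduction}

The Goldman bracket \cite{Gol} of two free homotopy classes of loops on a connected oriented surface $M$ is
\begin{equation}\label{goldman}
[X,Y]_{\pi_1(M)}=\sum_{p\in\alpha\cap\beta}\epsilon(p;\alpha,\beta)\{\alpha_p\beta_p\}.
\end{equation}
Here $\alpha\in X$ and $\beta\in Y$ are in general position, $\epsilon(p;\alpha,\beta)$ is the sign of the crossing at $p$, and $\{\alpha_p\beta_p\}$ is the class of the product of the two loops based at $p$. Turaev \cite{Tur} added a compatible cobracket. Chas \cite{Chas} described both operations by means of linked pairs of subwords, and conjectured that the vanishing of $[X,X^{-1}]_{\pi_1(M)}$ singles out the simple classes among the primitive ones, that is, among those that are not proper powers.

Alonso, Paternain, Peraza and Reisenberger \cite{APPR} proved this for compact surfaces with boundary, as a consequence of a theorem about the set $S(M)$ of \emph{strings}. These are piecewise geodesic loops, for a fixed Riemannian metric, taken up to backtracking and change of basepoint. Their bracket, recalled in Section \ref{s.strings}, is a signed sum over linked pairs. For criteria of simplicity involving positive powers see Chas and Krongold \cite{CKr} and Chas and Gadgil \cite{CG}. Chas and Kabiraj \cite{CKa} characterize simple geodesics through the bracket by methods of plane hyperbolic geometry; see also \cite{Wak}.

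Call a closed curve \emph{simple} if it has arbitrarily small perturbations that are embedded. Our purpose is to give a short proof of the following result.

\begin{theorem}\label{simple}
Let $M$ be an oriented surface and let $X\in S(M)$ be primitive. Then $[X,X^{-1}]=0$ if and only if $X$ has a simple representative. Moreover, no string occurs twice in the sum that defines $[X,X^{-1}]$.
\end{theorem}

The first assertion is \cite[Theorem 1.2]{APPR}. Its proof takes up Sections 4--6 of that paper. There, overlaps that preserve and reverse orientation are treated separately, and the curve is deformed into a trivalent graph to show that equal terms have equal signs. The second assertion is left open in \cite[Section 5.2]{APPR}. We prove it directly, so signs play no role and there is only one case. It comes from a statement about words. Say that two pairs $(u,v)$ and $(u',v')$ in a group are \emph{conjugate} if $u'=gug^{-1}$ and $v'=gvg^{-1}$ for one and the same $g$.

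\begin{proposition}\label{key}
Let $u,v,u',v'$ be cyclic permutations of a cyclically reduced word $w$ in a finitely generated free group. If $uv^{-1}$ is conjugate to $u'v'^{-1}$, then the pairs $(u,v)$ and $(u',v')$ are conjugate.
\end{proposition}

To prove it we write the four words around the faces of a tetrahedron, and use Magnus' expansion \cite{Mag} to decide which face lies above which. The factorization we start from is the one in \cite[Section 5.2]{APPR}. The tetrahedron is a spherical diagram over the single relator $w$, so the proposition is a relative of Lyndon's asphericity theorem \cite{Lyn}. The idea of giving heights to the strands of a word and looking at the lowest one comes from that subject: see Duncan and Howie \cite{DH}, the stackings of Louder and Wilton \cite{LW}, and Helfer and Wise \cite{HW}. We use no result from these papers, and from \cite{APPR} we need only definitions.

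Proposition \ref{key} also gives Chas' conjecture, with or without boundary. The deduction below is not needed for Theorem \ref{simple}.

\begin{corollary}
Let $X$ be a primitive free homotopy class on an oriented surface $M$, with minimal self-intersection number $i(X)$. Then $[X,X^{-1}]_{\pi_1(M)}$ is a sum of $2i(X)$ distinct classes with coefficients $\pm1$. In particular, it vanishes if and only if $X$ contains an embedded curve.
\end{corollary}

\begin{proof}
If $X$ contains an embedded curve, a parallel copy shows that the bracket is zero. This covers the case of abelian $\pi_1(M)$. Otherwise write the interior of $M$ as a hyperbolic surface $\Hyp/G$. Primitive parabolic classes contain embedded curves, so we may assume that $X$ contains a closed geodesic. A primitive closed geodesic has exactly $i(X)$ self-crossings, counted as unordered pairs of branches \cite{FHS}. Applying \eqref{goldman} to the geodesic and a reversed parallel copy, we get $2i(X)$ terms $\pm\{ab^{-1}\}$, one for each conjugacy class of ordered pairs $(a,b)$ of elements of $X\subset G$ whose axes cross.

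Suppose that $(a,b)$ and $(a',b')$ give the same class. After conjugating one pair we have $ab^{-1}=a'b'^{-1}$. Write $b=gag^{-1}$, $b'=ha'h^{-1}$ and $a'=kak^{-1}$, and let $H=\langle a,g,h,k\rangle$. We claim that $\Hyp/H$ is not closed. If it were, it would have genus two, and $a,g,h,k$ would give a basis of $H^{ab}=\Z^4$. The standard presentation identifies $[H,H]/[H,[H,H]]$ with $\bigwedge^2H^{ab}/\Z\omega$, where $\omega=e_1\wedge e_2+e_3\wedge e_4$. Thus $aga^{-1}g^{-1}=a'ha'^{-1}h^{-1}$ would give $a\wedge(g-h)=n\omega$ for some $n\in\Z$. Taking exterior squares yields $n=0$, which is impossible for a basis.

Hence $\Hyp/H$ deformation retracts to an embedded finite wedge of circles, whose preimage in $\Hyp$ is a Cayley tree of the free group $H$. The axes of $a$ and $b$ in this tree are at bounded distance from their hyperbolic axes, so they share a vertex. Moving this vertex to $1$ conjugates $(a,b)$ to a pair of cyclically reduced words. The same holds for $(a',b')$. The four words are conjugate in $H$, so they are cyclic permutations of one another, and Proposition \ref{key} shows that the two pairs are conjugate.
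\end{proof}

\section{Strings and linked pairs}\label{s.strings}

\subsection{Strings as words}\label{ss.words}

By a \emph{curve} we mean a piecewise geodesic path up to reparametrization. \emph{Thin homotopy} is the equivalence generated by $acc^{-1}b\sim ab$, and a \emph{string} is a closed curve up to thin homotopy and conjugation by curves.

Any finite family of curves consists of edge paths in a finite graph $C\subset M$. Indeed, cut them into geodesic segments so short that any two have connected or empty intersection, and subdivide at the ends of these intersections. Orient the edges of $C$ and let $F$ be the free group on them, so that edge paths become words in $F$. A thin homotopy or a conjugation involves only finitely many curves, so it takes place in some finite graph. Therefore each string has a cyclically reduced representative, unique up to cyclic permutation, and closed edge paths in $C$ that define the same string are conjugate in $F$. From now on \emph{permutation} means cyclic permutation.

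\subsection{Definition of the bracket}

We restate the definitions of \cite[Sections 3.1 and 3.2]{APPR}. Let $\alpha$ and $\beta$ be cyclically reduced representatives of strings $X$ and $Y$.

\begin{definition}
An \emph{intersection pair} consists of an occurrence of a curve $\eta$ in $\alpha$ and an occurrence of $\eta$ or $\eta^{-1}$ in $\beta$, such that the two strands share no further direction at either end of $\eta$. The curves $\alpha$ and $\beta$ are read cyclically, and the \emph{core} $\eta$ may be a point.

The pair is \emph{linked} if the strand of $\beta$ arrives from one side of the strand of $\alpha$ and leaves on the other. Its \emph{sign} is $1$ if it passes from right to left, and $-1$ otherwise. Its \emph{dot product} is the string of $\alpha'\beta'$, where $\alpha'$ and $\beta'$ are the permutations of $\alpha$ and $\beta$ that start, on these strands, at the final point of $\eta$.
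\end{definition}

The core is allowed to wind around $\alpha$ or $\beta$, in which case these are replaced by the least powers longer than $\eta$ in order to record the occurrences. We shall see that this never happens for $Y=X^{-1}$. Writing $LP_2(X,Y)$ for the set of linked pairs and $X\cdot_PY$ for the dot product at $P$, the bracket is the element
\begin{equation}\label{bracket}
[X,Y]=\sum_{P\in LP_2(X,Y)}\sign(P)\,(X\cdot_PY)
\end{equation}
of the free abelian group on $S(M)$.

\subsection{Linked pairs and simple curves}

The next lemma is classical in substance (compare \cite{BS}, \cite{CL}, \cite{Chas}). We include a proof.

\begin{lemma}\label{nolinks}
A primitive string $X$ has a simple representative if and only if $LP_2(X,X^{-1})=\emptyset$.
\end{lemma}

\begin{proof}
Take any representative of $X$. Let $C$ be its image and $\alpha$ its cyclic reduction, which lies in $C$. Let $N$ be a thin neighborhood of $C$, made of a disc for each vertex and a band for each edge. (If $C$ meets $\partial M$, add a thin collar, to be pushed back into $M$ afterwards.) The universal cover $\tilde N$ is a thickening of the tree $\tilde C$. Call the bi-infinite lifts of $\alpha$ \emph{lines}. Each line separates $\tilde N$ into two sides, and the intersection of two lines is connected or empty. So $LP_2(X,X^{-1})\neq\emptyset$ exactly when some line \emph{crosses} another, that is, has points on both of its sides.

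If the chosen representative is simple, then $\alpha$ is freely homotopic in $N$ to an embedded curve $\gamma$. The lifted homotopy moves each line a bounded distance, onto a lift of $\gamma$. Two crossing lines have four distinct ends, which alternate, so they would give two different lifts of $\gamma$ that meet. This is impossible.

Conversely, suppose that no two lines cross. Orient the finitely many lines through a given edge of $\tilde C$ in the same direction along it. Their left sides are nested, so these lines are totally ordered from left to right. Replace them, in the band of that edge, by disjoint parallel arcs in this order. In each disc, join by a chord the two endpoints that belong to the same line. If lines $\Lambda\neq\Lambda'$ pass through a disc, both endpoints of the chord of $\Lambda'$ are on the same side of the chord of $\Lambda$, namely the side on which $\Lambda'\setminus\Lambda$ lies. This is clear for an endpoint in a band that $\Lambda$ does not use, and otherwise it holds by the choice of order. Hence the chords are disjoint.

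The orders are invariant under deck transformations, so the construction can be done equivariantly. Since $X$ is primitive, the stabilizer of a line is generated by the translation that covers $\alpha$ once. We thus obtain an embedded curve in $N$ that runs through the same sequence of discs and bands as $\alpha$. It is as close to $\alpha$ as we wish if $N$ is thin enough.
\end{proof}

\section{Conjugate products in a free group}

\subsection{The Magnus order}

We recall the standard construction; see \cite{Mag} and \cite[Chapter 3]{CR}.

\begin{lemma}\label{order}
A finitely generated free group has a total order that is invariant under left and right multiplication.
\end{lemma}

\begin{proof}
Send the generators $e_i$ to the units $1+T_i$ in the ring of integer power series in non-commuting variables $T_i$. The resulting homomorphism $\mu$ is injective: for a word $e_{i_1}^{n_1}\cdots e_{i_k}^{n_k}$ with $i_j\neq i_{j+1}$ and $n_j\neq0$, the coefficient of $T_{i_1}\cdots T_{i_k}$ in its image is $n_1\cdots n_k$. List the monomials by increasing degree, and put $g>h$ if the first non-zero coefficient of $\mu(g)-\mu(h)$ is positive. This order is invariant, because multiplying on either side by a series with constant term $1$ does not change the non-zero homogeneous part of lowest degree.
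\end{proof}

\subsection{Proof of Proposition \ref{key}}

If $u=v$ or $u'=v'$, then both equalities hold and the claim is clear. Assume otherwise. We are free to replace either pair by a conjugate pair of permutations of $w$. Moving the longest common initial segment of $u$ and $v$ to the end, we may suppose that they begin with different letters. Write $u=pt$ and $v=qt$, with $t$ their longest common final segment. Then $p$ and $q$ have the same length, and $uv^{-1}=pq^{-1}$, where the word $pq^{-1}$ is cyclically reduced. In the same way write $u'=p't'$ and $v'=q't'$.

By hypothesis $p'q'^{-1}$ is a permutation of $pq^{-1}$. Exchanging the two pairs if necessary, it is obtained by moving to the end an initial segment $r$ of at most half the length. So $p=rs$, $q^{-1}=yz$, $p'=sy$ and $q'^{-1}=zr$, where some of the words may be empty. This gives, without cancellation,
\[
u=rst,\qquad v=z^{-1}y^{-1}t,\qquad u'=syt',\qquad v'=r^{-1}z^{-1}t'.
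\]
Label the edges of a tetrahedron as in Figure \ref{tetra}. The four words are then read around its four faces
\[
U=(1,2,3),\qquad V=(1,4,3),\qquad U'=(2,3,4),\qquad V'=(2,1,4).
\]

\begin{figure}[htbp]
\begin{tikzpicture}[>=stealth,scale=2.6]
\node[circle,draw,inner sep=2pt] (n1) at (0,0) {$1$};
\node[circle,draw,inner sep=2pt] (n2) at (1.3,0) {$2$};
\node[circle,draw,inner sep=2pt] (n3) at (1.3,1) {$3$};
\node[circle,draw,inner sep=2pt] (n4) at (0,1) {$4$};
\draw[->] (n1) -- node[below] {$r$} (n2);
\draw[->] (n2) -- node[right] {$s$} (n3);
\draw[->] (n3) -- node[above] {$y$} (n4);
\draw[->] (n4) -- node[left] {$z$} (n1);
\draw[->] (n3) -- node[pos=0.2,below] {$t$} (n1);
\draw[->,dashed] (n4) -- node[pos=0.2,below] {$t'$} (n2);
\end{tikzpicture}
\caption{Each face spells a permutation of $w$.}\label{tetra}
\end{figure}

By a \emph{point} of an edge we mean one of its two corners, or a place between consecutive letters of its label. For a point $m$ on the boundary of a face $A$, let $A_m$ be the word read once around $A$ from $m$, in the direction listed above. As $m$ varies, $A_m$ runs through all the permutations of $w$.

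Fix an order as in Lemma \ref{order}. Two different faces $A$ and $B$ share an edge. Say that $A$ is \emph{above} $B$ if $A_m>B_m$ for a point $m$ of that edge. The choice of $m$ does not matter: if $g$ is the word read along the edge from $m$ to $n$, then $A_n=g^{-1}A_mg$ and $B_n=g^{-1}B_mg$, whichever way the faces run along it. We make two observations.

\begin{enumerate}
\item \emph{The relation is transitive.} Any three faces have a common corner, and all three comparisons can be made there.
\item \emph{No face is above the other three.} Given $A$, choose $m$ so that $A_m$ is the least permutation of $w$. Then $m$ is on an edge shared with some face $B$, and $A_m\leq B_m$.
\end{enumerate}

Reversing the order if necessary, assume $uv^{-1}>1$. Its conjugate $u'v'^{-1}$ is then also greater than $1$. So $U$ is above $V$, and $U'$ is above $V'$. If one of $U,U'$ were above the other, it would be above all three remaining faces by (1), contrary to (2). Therefore $U'_2=U_2$, that is,
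\[
u'=str=r^{-1}ur.
\]
Since also $u'v'^{-1}=syzr=r^{-1}(uv^{-1})r$, we get $v'=r^{-1}vr$. \qed

\section{The terms of the bracket}

Let $X$ be a primitive string, with cyclically reduced representative $\alpha$. Write $\alpha$ as a word $w\in F$, as in Subsection \ref{ss.words}. As $w$ is not a proper power, different starting positions give different permutations of $w$.

For a permutation $u$ of $w$, let $\Lambda_u$ be its axis in the Cayley tree of $F$. This is the oriented line that spells $\cdots uuu\cdots$, with a copy of $u$ starting at the vertex $1$. If $u'=gug^{-1}$, then $g$ maps $\Lambda_u$ to $\Lambda_{u'}$, preserving orientation.

\begin{lemma}\label{distinct}
Different elements of $LP_2(X,X^{-1})$ have different dot products.
\end{lemma}

\begin{proof}
Let $P$ be a linked pair with core $\eta$. Strands separate only at vertices, so $\eta$ is an edge path, possibly constant. The dot product at $P$ is represented by $uv^{-1}$, where $u$ and $v$ are the permutations of $w$ that start, on the two strands, at the final point of $\eta$. By the definition of an intersection pair,
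\begin{equation}\label{core}
\Lambda_u\cap\Lambda_v\ \text{ is the segment of $\Lambda_u$ that spells $\eta$ and ends at $1$.}
\end{equation}
In particular $u\neq v^{\pm1}$. It follows that $\eta$ is shorter than $w$, since otherwise it would end both in $u$ and in one of $v^{\pm1}$. So no powers of $\alpha$ are involved. Moreover $(u,v)$ determines $P$: the two words determine the positions on the two strands, and \eqref{core} determines the core.

Let $P'$ be a linked pair with the same dot product, and let $(u',v')$ be its pair of words. By Proposition \ref{key} there is $g\in F$ with $u'=gug^{-1}$ and $v'=gvg^{-1}$. Then $g$ maps $\Lambda_u\cap\Lambda_v$ onto $\Lambda_{u'}\cap\Lambda_{v'}$, and it sends the last point along $\Lambda_u$ to the last point along $\Lambda_{u'}$. Both points are $1$ by \eqref{core}. Hence $g=1$ and $P=P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
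By Lemma \ref{distinct}, formula \eqref{bracket} expresses $[X,X^{-1}]$ as a sum of pairwise distinct strings with coefficients $\pm1$. So it vanishes if and only if $LP_2(X,X^{-1})$ is empty. By Lemma \ref{nolinks}, this happens if and only if $X$ has a simple representative.
\end{proof}

\end{document}
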